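\documentclass[11pt]{article}
\usepackage[hmargin=3cm,vmargin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ir}{\mathrm i}
\newcommand{\dr}{\mathrm d}
\newcommand{\er}{\mathrm e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{P\'olya-type inequalities for Aharonov--Bohm operators:\\
improved bounds and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
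\maketitle

\begin{abstract}
We study bounds $\lambda_k\geq c\cdot4\pi k/|\Om|$ for Dirichlet magnetic Laplacians with curl-free potentials on bounded planar domains. We prove that $c=28/41$ is admissible, which answers the question of Levitin, Polterovich and Speciel whether their value $2/3$ can be improved. We then show that $c=1$ is not admissible: on every domain, P\'olya's inequality fails for a suitable finite set of Aharonov--Bohm poles. Finally, we prove a bound whose coefficient tends to one, uniformly in the geometry and the fluxes, when $k$ is large compared with the number of poles and holes.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

For a nonempty bounded open set $\Om\subset\R^2$, P\'olya's conjecture asserts that the eigenvalues of the Dirichlet Laplacian satisfy
\begin{equation}\label{eq:polya}
\lambda_k\geq\frac{4\pi k}{|\Om|},\qquad k\geq1.
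\end{equation}
P\'olya \cite{Polya} proved this for tiling domains, and a recent preprint of Tang and Wang \cite{TW} establishes it for all bounded simply connected domains. For general $\Om$, the Berezin--Li--Yau inequality \cite{Berezin,LiYau} gives \eqref{eq:polya} with the right-hand side multiplied by $1/2$. Speciel \cite{Sp} raised this coefficient to $2/3$. Wang and Xie \cite{WX} obtained by Fourier analysis a coefficient defined through a variational problem; a numerical evaluation of their formula in the plane gives about $0.681$.

Our subject is the magnetic version of this problem. Take a finite set $\cP\subset\Om$ and a real smooth vector potential $\cA$ on $\Om\setminus\cP$ which is \emph{curl-free}, that is, $\partial_1\cA_2=\partial_2\cA_1$. We denote by $H_\cA$ the operator in $L^2(\Om)$ generated by the closure of the form
\[
\fh[u]=\int_\Om|(-\ir\nabla-\cA)u|^2\,\dr x,
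\qquad u\in C_c^\infty(\Om\setminus\cP),
\]
and by $0<\lambda_1\leq\lambda_2\leq\cdots$ its eigenvalues. The basic examples are finite sums of the \emph{Aharonov--Bohm potentials}
\[
\cA_{p,\alpha}(x)=\alpha\frac{(x-p)^\perp}{|x-p|^2},
\qquad (x_1,x_2)^\perp=(-x_2,x_1),
\]
where $p$ is called the \emph{pole} and $\alpha\in\R$ the \emph{flux}.

P\'olya's inequality holds for a disc with one pole at its centre \cite{FLPS}, and for Aharonov--Bohm annuli \cite{Li}. It fails for constant nonzero magnetic fields \cite{FLW}, but these are not curl-free. Levitin, Polterovich and Speciel \cite{LPS}, confirming a conjecture of Frank and Hansson \cite{FH}, proved the Berezin--Li--Yau inequality for all curl-free potentials. Their main theorem also yields
\begin{equation}\label{eq:twothirds}
\lambda_k\geq\frac23\,\frac{4\pi k}{|\Om|},\qquad k\geq1,
\end{equation}
and they ask whether $2/3$ can be replaced by a larger number. Our first result shows that it can.

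\begin{theorem}\label{thm:lower}
For every nonempty bounded open set $\Om\subset\R^2$, every finite set $\cP\subset\Om$, and every real smooth curl-free potential $\cA$ on $\Om\setminus\cP$, the eigenvalues of $H_\cA$ satisfy
\[
\lambda_k\geq\frac{28}{41}\,\frac{4\pi k}{|\Om|},\qquad k\geq1.
\]
\end{theorem}

Here $28/41=0.6829\ldots$. The proof starts from the trace bound and the sum rules of \cite{Sp,LPS}. In those papers, the contribution to the trace from the eigenfunctions beyond the $k$th is discarded. We bound this contribution from below by applying the Hilbert--Schmidt form of Fuglede's theorem \cite{Weiss} to a Bergman-type projection multiplied by a Cayley transform of $H_\cA$.

The natural goal is to replace $28/41$ by $1$. Our second result shows that this is impossible on every domain, including the disc and the square.

\begin{theorem}\label{thm:counter}
There is an absolute constant $\alpha_0>0$ with the following property. Let $0<\alpha<\alpha_0$, let $\Om\subset\R^2$ be a nonempty bounded open set, and put
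\[
\cP=\Om\cap h\Z^2,\qquad \cA=\sum_{p\in\cP}\cA_{p,\alpha}.
\]
Then for all sufficiently small $h>0$ there is an index $k$ such that
\begin{equation}\label{eq:counter}
\lambda_k<\left(1-\frac{\alpha^2}{5}\right)\frac{4\pi k}{|\Om|}.
\end{equation}
\end{theorem}

It is proved in \cite{LPS} that, for every curl-free potential and every $\gamma\geq1$,
\begin{equation}\label{eq:riesz}
\Tr(\Lambda-H_\cA)_+^\gamma\leq\frac{|\Om|}{4\pi(\gamma+1)}\Lambda^{\gamma+1},
\qquad\Lambda\geq0.
\end{equation}
Theorem~\ref{thm:counter} shows that some restriction on $\gamma$ is necessary.

\begin{corollary}\label{cor:riesz}
There is $\gamma_0>0$ such that, on every nonempty bounded open set $\Om\subset\R^2$, some finite sum of Aharonov--Bohm potentials violates \eqref{eq:riesz} for all $0<\gamma<\gamma_0$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
Fix $\alpha=\alpha_0/2$, take $\cA$ and $k$ satisfying \eqref{eq:counter}, and put $\Lambda=(1+\gamma)\lambda_k$. The left-hand side of \eqref{eq:riesz} is at least $k\gamma^\gamma\lambda_k^\gamma$, and the right-hand side is less than $(1-\alpha^2/5)k(1+\gamma)^\gamma\lambda_k^\gamma$. It remains to note that $(\gamma/(1+\gamma))^\gamma\to1$ as $\gamma\downarrow0$.
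\end{proof}

In our counterexample the number of poles is comparable to $k$. The last theorem shows that the number of poles and holes must be at least of this order whenever \eqref{eq:polya} fails by a fixed factor.

\begin{theorem}\label{thm:topology}
In the setting of Theorem~\ref{thm:lower}, suppose that the complement of $\Om\setminus\cP$ in $\R^2$ has exactly $n<\infty$ bounded components. Then
\[
\lambda_k\geq\frac{4\pi}{|\Om|}\left(k^{1/3}-\frac43\,n^{1/3}\right)_+^3,
\qquad k\geq1.
\]
\end{theorem}

For example, $n=1$ for a single pole in a simply connected domain. The case $n=0$ is the non-strict form of the theorem of \cite{TW}, which we use in the proof; Theorems~\ref{thm:lower} and~\ref{thm:counter} do not depend on it. For $\cA=0$ and Lipschitz domains, Jiang and Lin \cite{JL} obtained a coefficient arbitrarily close to one above an explicit threshold that depends on the geometry of $\Om$. In Theorem~\ref{thm:topology} the threshold for $k$ depends only on $n$.

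\begin{remark}
Let $c_*$ be the largest coefficient for which Theorem~\ref{thm:lower} holds. Our results give
\[
\frac23<\frac{28}{41}\leq c_*<1.
\]
We do not determine $c_*$. Nor do we decide whether \eqref{eq:polya} holds for a single pole in a general domain, or for $\cA=0$ on a general multiply connected domain. Theorem~\ref{thm:counter} shows that a proof in the latter case cannot apply equally to all curl-free potentials.
\end{remark}

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. The counterexample is constructed in Section~\ref{sec:counter}, and Theorem~\ref{thm:topology} is proved in Section~\ref{sec:topology}.

\section{The commutator proof}\label{sec:lower}

We may assume that $\Om$ has smooth boundary and that $\cA$ is smooth near $\overline\Om$. Indeed, if $\Om\setminus\cP$ is exhausted by smooth relatively compact open sets, then their areas are at most $|\Om|$, and their $k$th eigenvalues decrease to $\lambda_k$ by the min--max principle. We fix $k$ and, after a dilation, also assume that
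\[
\lambda_k=1.
\]

Write $H=H_\cA$, let $\cE=H_0^1(\Om)$ be its form domain, and let $(u_i)$ be an orthonormal eigenbasis. Inner products are linear in the first argument, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Put
\[
z=x_1+\ir x_2,\qquad P_r=-\ir\partial_r-\cA_r,\qquad
Q=P_1-\ir P_2,\qquad Q'=P_1+\ir P_2.
\]
Since $\cA$ is curl-free, for $u\in\cE$ we have
\begin{equation}\label{eq:Q}
\|Qu\|^2=\fh[u],\qquad Q(\bar zu)=\bar zQu,\qquad Q(zu)=zQu-2\ir u,
\end{equation}
and $[H,\bar z]=-2\ir Q$ on the domain of $H$. Let $B$ be the orthogonal projection onto the complement of the closed subspace $Q\cE\subset L^2(\Om)$, and set
\[
p_i=\|Bu_i\|^2,\qquad
\xi_{ji}=\langle Qu_i,u_j\rangle=\frac\ir2(\lambda_j-\lambda_i)\langle\bar zu_i,u_j\rangle.
\]
All these relations remain valid when $(Q,z)$ is replaced by $(Q',\bar z)$, and so do all the arguments below. We mark with a prime the objects obtained by this replacement, and write $\hat p_i=(p_i+p_i')/2$. The numbers
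\[
d_{ij}=(\lambda_j-\lambda_i)\sum_{r=1}^2|\langle x_ru_i,u_j\rangle|^2=-d_{ji}
\]
satisfy
\begin{equation}\label{eq:xid}
\tfrac12\left(|\xi_{ji}|^2+|\xi'_{ji}|^2\right)=\tfrac14(\lambda_j-\lambda_i)d_{ij}.
\end{equation}

The functions $Qu_j/\sqrt{\lambda_j}$ form an orthonormal basis of $Q\cE$. Therefore $p_i=1-\|H^{-1/2}Q'u_i\|^2$ and $\hat p_i=1-\sum_r\|H^{-1/2}P_ru_i\|^2$, so that $4\hat p_i/\lambda_i$ is the number called $a_i$ in \cite[\S3]{LPS}. We take the following four facts from \cite[\S\S2--3]{LPS}:
\begin{gather}
\sum_jd_{ij}=2,\qquad
\sum_j(\lambda_i+\lambda_j)d_{ij}=8\lambda_i,\qquad
\frac{4\hat p_i}{\lambda_i}=\sum_j\left(\frac1{\lambda_i}+\frac1{\lambda_j}\right)d_{ij},
\label{eq:rules}\\
\sum_i\frac{\hat p_i}{\lambda_i}\leq\frac{|\Om|}{4\pi}.\label{eq:area}
\end{gather}
The first two are sum rules from \cite{LP}, and the last is a form of the Berger--Shaw inequality \cite{BS}. Define
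\[
S=\frac1k\sum_{i\geq1}\frac{\hat p_i}{\lambda_i},\qquad
S_+=\frac1k\sum_{i>k}\frac{\hat p_i}{\lambda_i},\qquad
\tau=\frac1{2k}\sum_{i,j\leq k}\left(|\xi_{ji}|^2+|\xi'_{ji}|^2\right).
\]
By \eqref{eq:area}, it suffices to prove that $S\geq28/41$.

For a function $g(\lambda,\mu)$ on $0<\lambda\leq1\leq\mu$, write
\[
\Ex g=\frac1{2k}\sum_{i\leq k<j}g(\lambda_i,\lambda_j)\,d_{ij}.
\]
The weights here are nonnegative, and $\Ex1=1$ by \eqref{eq:rules} and antisymmetry. Our first lemma keeps track of the remainders in the proof of \eqref{eq:twothirds}.

\begin{lemma}\label{lem:slack}
We have
\begin{gather}
S-\frac23\geq S_++\frac29\,\tau+\frac23\,\Ex(1-\lambda)+\frac1{18}\,\Ex\frac{(\mu-3)^2}{\mu},
\label{eq:slack}\\
\frac1k\sum_{i\leq k}(1-\lambda_i)\frac{\hat p_i}{\lambda_i}\leq2\tau+2\,\Ex(1-\lambda).
\label{eq:low}
\end{gather}
\end{lemma}

\begin{proof}
The first two identities in \eqref{eq:rules} give $\sum_j(\lambda_j/\lambda_i-3)d_{ij}=0$. Adding this to $\lambda_i$ times the third, we get
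\[
4\hat p_i=\sum_j\left(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}-2\right)d_{ij}.
\]
Sum this identity and the last two in \eqref{eq:rules} over $i\leq k$. In each case the coefficient of $d_{ij}$ is symmetric, so the terms with $j\leq k$ cancel, and
\begin{gather*}
\frac1k\sum_{i\leq k}\hat p_i=\frac12\,\Ex\left(\frac\lambda\mu+\frac\mu\lambda-2\right),\qquad
\frac1k\sum_{i\leq k}\lambda_i=\frac14\,\Ex(\lambda+\mu),\\
S-S_+=\frac12\,\Ex\left(\frac1\lambda+\frac1\mu\right).
\end{gather*}
Since $\sum_j|\xi_{ji}|^2=\sum_j|\xi'_{ji}|^2=\lambda_i$, formula \eqref{eq:xid} also gives
\[
\tau=\frac1k\sum_{i\leq k}\lambda_i-\frac12\,\Ex(\mu-\lambda)=\frac14\,\Ex(3\lambda-\mu).
\]
Now apply $\Ex$ to the two elementary identities
\begin{align*}
\frac1{2\lambda}+\frac1{2\mu}-\frac23
&=\frac{3\lambda-\mu}{18}+(1-\lambda)\frac{3+\lambda}{6\lambda}+\frac{(\mu-3)^2}{18\mu},\\
\frac{1-\mu}{2\lambda}+\frac{1-\lambda}{2\mu}+1
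&=\frac{3\lambda-\mu}{2}+(1-\lambda)\left(\frac32+\frac1{2\mu}-\frac{\mu-1}{2\lambda}\right).
\end{align*}
Their left-hand sides produce $S-S_+-2/3$ and the left-hand side of \eqref{eq:low}, respectively. For $\lambda\leq1\leq\mu$, the coefficient of $1-\lambda$ is at least $2/3$ in the first identity and at most $2$ in the second.
\end{proof}

The new ingredient is the following inequality.

\begin{lemma}\label{lem:fuglede}
Let $U$ be a unitary operator on $L^2(\Om)$ such that $U-I$ is Hilbert--Schmidt, and put $J=\frac\ir2U^*[U,\bar z]$. Then
\[
\sum_i\frac{p_i}{\lambda_i}\leq\left\|JB-QH^{-1}B\right\|_2^2.
\]
\end{lemma}

\begin{proof}
Put $T=QH^{-1}B$. By \eqref{eq:Q} and \eqref{eq:area},
\[
\|T\|_2^2=\|H^{-1/2}B\|_2^2=\sum_i\frac{p_i}{\lambda_i}<\infty.
\]
If $v=Bv$ and $u\in\cE$, then
\[
\langle\bar zv,Qu\rangle=\langle v,Q(zu)+2\ir u\rangle
=-2\ir\langle v,u\rangle=-2\ir\langle QH^{-1}v,Qu\rangle.
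\]
Thus $(I-B)\bar zB=-2\ir T$. Moreover, $B\bar z(I-B)=0$, because multiplication by $\bar z$ preserves $Q\cE$. It follows that $\frac\ir2[B,\bar z]=-T$ and, on taking adjoints, $\frac\ir2[B,z]=-T^*$. Note also that $T^*B=0$, since $BT=0$. Hence $F=UB$ satisfies
\begin{equation}\label{eq:F}
\frac\ir2[F,\bar z]=U(JB-T),\qquad \frac\ir2[F,z](I-B)=-UT^*.
\end{equation}

Both $[F,z]$ and $[F,\bar z]$ are Hilbert--Schmidt, since $T$ and $U-I$ are. Let $K_1(z,\zeta)$ and $K_2(z,\zeta)$ be their integral kernels. The identity $[[F,z],\bar z]=[[F,\bar z],z]$ reads $(\bar\zeta-\bar z)K_1=(\zeta-z)K_2$. Therefore $|K_1|=|K_2|$ almost everywhere, and $\|[F,z]\|_2=\|[F,\bar z]\|_2$. (This is a special case of a theorem of Weiss \cite{Weiss}.) Together with \eqref{eq:F}, it gives $\|T\|_2\leq\|JB-T\|_2$.
\end{proof}

By Lemma~\ref{lem:slack}, $S$ can be close to $2/3$ only if the weights defining $\Ex$ concentrate near $(\lambda,\mu)=(1,3)$. We shall choose $U$ so that the right-hand side in Lemma~\ref{lem:fuglede} is small in exactly this situation.

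\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
\omega=\frac{3+\ir\sqrt3}{2},\qquad D(t)=|t-\omega|^2=t^2-3t+3,\qquad
\tilde\lambda_i=\max\{\lambda_i,1\},
\]
and define
\[
Uu_i=\frac{\tilde\lambda_i-\omega}{\tilde\lambda_i-\bar\omega}\,u_i,
\qquad\text{so that}\qquad
(U^*-I)u_i=\frac{\ir\sqrt3}{\tilde\lambda_i-\omega}\,u_i.
\]
Then $U$ is unitary, and $U-I$ is Hilbert--Schmidt by \eqref{eq:twothirds}. The operator $J$ of Lemma~\ref{lem:fuglede} has the matrix
\begin{equation}\label{eq:J}
\langle Ju_i,u_j\rangle=
\frac{\ir\sqrt3}{(\tilde\lambda_j-\omega)(\tilde\lambda_i-\bar\omega)}\,
\frac{\tilde\lambda_j-\tilde\lambda_i}{\lambda_j-\lambda_i}\,\xi_{ji}.
\end{equation}
For $\lambda_i=\lambda_j$ this matrix element, $\xi_{ji}$ and $d_{ij}$ all vanish, and we omit such pairs.

Let $\Pi$ be the orthogonal projection onto the span of $u_1,\dots,u_k$, and put
\[
M=(H-\bar\omega)^{-1}(I-\Pi),\qquad R=J-Q\Pi-(U^*-I)QM.
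\]
Then
\[
JB-QH^{-1}B=RB+U^*QMB-Q(M+H^{-1}-\Pi)B.
\]
We estimate the three terms by the Cauchy--Schwarz inequality with weights $15/7$, $5$ and $3$, whose reciprocals add up to one. For a diagonal operator $Nu_i=\nu_iu_i$, we have $\|QNB\|_2^2=\sum_i\lambda_i|\nu_i|^2p_i$. Lemma~\ref{lem:fuglede} therefore gives
\[
\sum_i\frac{p_i}{\lambda_i}\leq\frac{15}7\|R\|_2^2
+\sum_{i>k}\frac{5\lambda_i^2+3|2\lambda_i-\bar\omega|^2}{D(\lambda_i)}\,\frac{p_i}{\lambda_i}
+3\sum_{i\leq k}(1-\lambda_i)^2\frac{p_i}{\lambda_i}.
\]
The coefficient of $p_i/\lambda_i$ in the middle sum is at most $42$, because
\[
42D(t)-5t^2-3|2t-\bar\omega|^2=25t^2-108t+117>0.
\]
Averaging with the primed inequality and using \eqref{eq:low}, we obtain
\begin{equation}\label{eq:S}
S\leq\frac{15}7\,\frac{\|R\|_2^2+\|R'\|_2^2}{2k}+42S_++6\tau+6\,\Ex(1-\lambda).
\end{equation}

It remains to estimate $R$. When exactly one of $i,j$ is at most $k$, denote the smaller of the two eigenvalues by $\lambda$ and the larger by $\mu$, and put $r=(\mu-1)/(\mu-\lambda)\in[0,1]$. Since $|1-\omega|=1$ and $\ir\sqrt3/(1-\bar\omega)=\bar\omega$, formula \eqref{eq:J} gives
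\[
|\langle Ru_i,u_j\rangle|^2=|\xi_{ji}|^2\times
\begin{cases}
1,&i,j\leq k,\\[2pt]
\left|\dfrac{r\bar\omega}{\mu-\omega}-1\right|^2=1+\dfrac{3r^2-3r(\mu-1)}{D(\mu)},&i\leq k<j,\\[10pt]
\dfrac{3(1-r)^2}{D(\mu)},&j\leq k<i,\\[8pt]
0,&i,j>k.
\end{cases}
\]
Let $e(\lambda,\mu)$ be the sum of the second and third factors. By \eqref{eq:xid},
\[
\frac{\|R\|_2^2+\|R'\|_2^2}{2k}=\tau+\frac12\,\Ex\bigl[(\mu-\lambda)e\bigr].
\]
Using $r^2+(1-r)^2\leq1$ and $r(\mu-\lambda)=\mu-1$, we find
\begin{align*}
(\mu-\lambda)e
&\leq(\mu-\lambda)\frac{D(\mu)+3}{D(\mu)}-\frac{3(\mu-1)^2}{D(\mu)}\\
&=\frac{(\mu-1)(\mu-3)^2}{D(\mu)}+(1-\lambda)\frac{D(\mu)+3}{D(\mu)}
\leq\frac{13}6\,\frac{(\mu-3)^2}{\mu}+5(1-\lambda).
\end{align*}
The last step follows from $D\geq3/4$ and $13D(\mu)-6\mu(\mu-1)=7\mu^2-33\mu+39>0$. Substituting this into \eqref{eq:S} yields
\[
S\leq42S_++\frac{57}7\,\tau+\frac{159}{14}\,\Ex(1-\lambda)
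+\frac{65}{28}\,\Ex\frac{(\mu-3)^2}{\mu}.
\]
Each of the four coefficients is at most $42$ times the corresponding one in \eqref{eq:slack}. Hence $S\leq42(S-2/3)$, that is, $S\geq28/41$.
\end{proof}

\section{The counterexample}\label{sec:counter}

As in \cite{FLW}, the trial functions come from a lowest Landau level. Poles of small flux $\alpha$ at the points of $\Z^2$ produce a mean magnetic field $2\pi\alpha$, whose lowest Landau level has $\alpha$ states per unit area. To leading order, these states turn out to have energy $4\pi\alpha$, which is exactly the threshold in \eqref{eq:polya}. We shall lower this energy by a periodic corrector of the kind used in homogenisation. The reduction to a weighted Cauchy--Riemann operator follows Aharonov and Casher \cite{AC}; see \cite{GG} for periodic systems of poles.

In this section, $C$ and the constants implicit in $O(\cdot)$ are absolute, and $\langle W\rangle$ denotes the mean value of a $\Z^2$-periodic function $W$.

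\begin{lemma}\label{lem:disc}
Let $\alpha>0$ be smaller than a suitable absolute constant, and let $0<\delta<1$. There is $\rho_0=\rho_0(\alpha,\delta)$ with the following property. Let $\mathbb D$ be any open disc of radius $\rho\geq\rho_0$, and let $\cA$ be a potential such that $\cA-\sum_{p\in\mathbb D\cap\Z^2}\cA_{p,\alpha}$ is smooth and curl-free on $\mathbb D$. Then the form domain of $H_\cA$ on $\mathbb D$ contains a subspace of dimension at least $(1-\delta)\alpha|\mathbb D|$ on which
\[
\fh[u]\leq4\pi\alpha\left(1-\frac{2\alpha^2}{\pi^2}+C\alpha^3\right)\|u\|^2.
\]
\end{lemma}

\begin{proof}
Let $G$ be the $\Z^2$-periodic function with
\[
\Delta G=2\pi\Bigl(\sum_{p\in\Z^2}\delta_p-1\Bigr),\qquad\langle G\rangle=0.
\]
It is smooth off $\Z^2$, and differs from $\log|x-p|$ by a smooth function near each $p\in\Z^2$. Its Fourier coefficients are $-1/(2\pi|\nu|^2)$ for $\nu\in\Z^2\setminus\{0\}$. In particular, $G$ is bounded above and locally square integrable, and $\langle G\cos2\pi x_1\rangle=-1/(2\pi)$. Thus the weight $w=\er^{2\alpha G}$ satisfies
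\begin{equation}\label{eq:w}
0\leq w\leq C,\qquad\bigl\langle|w-1-2\alpha G|\bigr\rangle=O(\alpha^2).
\end{equation}

Let $z$ now be the complex coordinate with origin at the centre of $\mathbb D$, and put $\psi=\alpha G+\pi\alpha|z|^2/2$. Then $\Delta\psi=2\pi\alpha\sum_p\delta_p$, so $\cA-(\nabla\psi)^\perp$ is smooth and curl-free on $\mathbb D$, and hence a gradient. After a gauge transformation we may assume that $\cA=(\nabla\psi)^\perp$. In this gauge,
\[
Q=-2\ir(\partial_z-\partial_z\psi),\qquad
Q(\sqrt w\,g)=-\ir\sqrt w\,Lg,\qquad\text{where }L=2\partial_z-\pi\alpha\bar z.
\]
For $g\in C_c^\infty(\mathbb D)$, the function $u=\sqrt w\,g$ belongs to the form domain, and
\begin{equation}\label{eq:weighted}
\|u\|^2=\int w|g|^2\,\dr x,\qquad\fh[u]=\int w|Lg|^2\,\dr x.
\end{equation}
Indeed, $\fh=\|Q\cdot\|^2$ on $C_c^\infty(\mathbb D\setminus\Z^2)$. Since $u=O(|x-p|^\alpha)$ near a pole $p$, cutting $u$ off at distance $\varepsilon$ from the poles changes $u$ and $Qu$ by functions which tend to zero in $L^2$ as $\varepsilon\to0$.

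\smallskip\noindent\emph{Averaging.}
On $\R^2$, the formal adjoint $L^*=-2\partial_{\bar z}-\pi\alpha z$ satisfies $[L^*,L]=\beta$, where $\beta=4\pi\alpha$. Let $f_0$ be a polynomial in $z$ multiplied by $\er^{-\pi\alpha|z|^2/2}$, normalised in $L^2(\R^2)$, and put $f_l=L^lf_0$. Since $L^*f_0=0$, the functions $f_l$ are orthogonal, with $\|f_l\|^2=l!\beta^l$ and $L^*f_l=l\beta f_{l-1}$. Applying the product rule
\[
2\partial_z(f\bar g)=(Lf)\bar g-f\,\overline{L^*g}
\]
six times, followed by the Cauchy--Schwarz inequality, gives
\[
\|\partial_z^6(f_l\bar f_m)\|_{L^1}\leq C\alpha^3\|f_l\|\|f_m\|,\qquad 0\leq l,m\leq2.
\]
The Fourier transform of $f_l\bar f_m$ at $2\pi\nu\neq0$ is therefore at most $C\alpha^3|\nu|^{-6}\|f_l\|\|f_m\|$ in modulus. Expanding a bounded periodic function $W$ in its Fourier series, we conclude that
\begin{equation}\label{eq:average}
\left|\int_{\R^2}\bigl(W-\langle W\rangle\bigr)f_l\bar f_m\,\dr x\right|
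\leq C\alpha^3\|W\|_\infty\|f_l\|\|f_m\|,\qquad0\leq l,m\leq2.
\end{equation}

\smallskip\noindent\emph{The corrector.}
Define
\[
\chi=\frac{\alpha}{\pi^2}\sin2\pi x_1,\qquad
v=1+2\partial_z\chi=1+\frac{2\alpha}{\pi}\cos2\pi x_1,\qquad
g=f_0+\chi f_1.
\]
Then $Lg=vf_1+\chi f_2$. By \eqref{eq:average}, the orthogonality of the $f_l$, and the bound $\beta\chi^2=O(\alpha^3)$,
\begin{equation}\label{eq:plane}
\int_{\R^2}w|g|^2\,\dr x=\langle w\rangle+O(\alpha^3),\qquad
\int_{\R^2}w|Lg|^2\,\dr x=\beta\left(\langle wv^2\rangle+O(\alpha^3)\right).
\end{equation}
By \eqref{eq:w}, we have $\langle w\rangle=1+O(\alpha^2)$ and
\begin{equation}\label{eq:gain}
\langle wv^2\rangle-\langle w\rangle
=\frac{8\alpha^2}{\pi}\langle G\cos2\pi x_1\rangle+\frac{2\alpha^2}{\pi^2}+O(\alpha^3)
=-\frac{2\alpha^2}{\pi^2}+O(\alpha^3).
\end{equation}

\smallskip\noindent\emph{Localisation.}
Restrict $f_0$ to the span of the functions $z^j\er^{-\pi\alpha|z|^2/2}$ with $0\leq j<(1-\delta)\pi\alpha\rho^2$. This space has dimension at least $(1-\delta)\alpha|\mathbb D|$. For the probability density proportional to $|z|^{2j}\er^{-\pi\alpha|z|^2}$, the variable $\pi\alpha|z|^2$ has mean and variance $j+1$. Functions with different $j$ are orthogonal on every circle centred at the origin. Chebyshev's inequality thus shows that
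\[
\int_{|z|>\rho-\sqrt\rho}|f_0|^2\,\dr x=o(1)\qquad\text{as }\rho\to\infty,
\]
uniformly over all normalised $f_0$ in the space.

Choose $\eta\in C_c^\infty(\mathbb D)$ with $0\leq\eta\leq1$, $|\nabla\eta|\leq2/\sqrt\rho$, and $\eta=1$ for $|z|\leq\rho-\sqrt\rho$. Put $u=\sqrt w\,\eta g$. From \eqref{eq:weighted}, \eqref{eq:plane} and $\|\chi f_1\|^2=O(\alpha^3)$, we get
\[
\|u\|^2\geq\langle w\rangle-C\alpha^3-o(1),\qquad
\fh[u]\leq\beta\left(\langle wv^2\rangle+C\alpha^3\right)+o(1).
\]
The errors are uniform in $f_0$ and in the centre of $\mathbb D$. For small $\alpha$ and large $\rho$, the linear map $f_0\mapsto u$ is therefore injective, and by \eqref{eq:gain} its range is the required subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $2/\pi^2>1/5$, we can choose $\alpha_0$ so that for every $0<\alpha<\alpha_0$ Lemma~\ref{lem:disc} applies and there is $\delta>0$ with
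\[
1-\frac{2\alpha^2}{\pi^2}+C\alpha^3<(1-\delta)^2\left(1-\frac{\alpha^2}5\right).
\]
By the Vitali covering theorem, $\Om$ contains finitely many disjoint open discs of total area at least $(1-\delta)|\Om|$. Dilation by $1/h$ moves the poles to $\Z^2$ and preserves the fluxes. For small $h$, Lemma~\ref{lem:disc} applies to each dilated disc. We extend the resulting functions by zero, take the direct sum of the subspaces, and undo the dilation. If $k$ is the dimension of this sum, then the min--max principle gives
\[
k\geq\frac{(1-\delta)^2\alpha|\Om|}{h^2},\qquad
\lambda_k<\frac{4\pi\alpha}{h^2}(1-\delta)^2\left(1-\frac{\alpha^2}5\right).
\]
These two inequalities imply \eqref{eq:counter}.
\end{proof}

\section{Proof of the finite-connectivity theorem}\label{sec:topology}

We use \cite[Theorem~1.2]{TW}: the Dirichlet eigenvalues of every nonempty bounded simply connected planar domain satisfy \eqref{eq:polya}. No regularity of the boundary is required there. A curl-free potential on a simply connected domain is a gradient, and counting functions add over components. Hence \eqref{eq:polya} also holds for $H_\cA$ on any bounded open set which contains no poles and whose components are simply connected. This proves Theorem~\ref{thm:topology} for $n=0$, so we assume that $n\geq1$.

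\begin{lemma}\label{lem:cuts}
There is a union $\Gamma$ of at most $n$ closed segments, of total length at most $4\sqrt{n|\Om|/\pi}$, such that every component of $\Om\setminus(\cP\cup\Gamma)$ is simply connected.
\end{lemma}

\begin{proof}
Start with the closed set $K=\R^2\setminus(\Om\setminus\cP)$, which has one unbounded component. Suppose that $K$ has $j\geq1$ bounded components, and let $2s$ be the least distance between two distinct components of $K$, the unbounded one included. The open $s$-neighbourhoods of the components are pairwise disjoint. By the Brunn--Minkowski inequality, the neighbourhood of each bounded component contains a set of area at least $\pi s^2$ outside $K$, and hence inside $\Om$. It follows that $2s\leq2\sqrt{|\Om|/(\pi j)}$.

Add to $K$ a segment of length $2s$ joining two components, and repeat. The number $j$ decreases at each step, so after at most $n$ steps $K$ is connected. The components of its complement are then simply connected. The bound on the total length follows from $\sum_{j\leq n}j^{-1/2}\leq2\sqrt n$.
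\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Put
\[
\Phi=\frac{|\Om|\lambda_k}{4\pi},\qquad
y=\left(\frac n\Phi\right)^{1/3},\qquad
s=\frac{\pi}{2\sqrt{y\lambda_k}},
\]
and consider the open sets
\[
\Om_1=\Om\setminus(\cP\cup\Gamma),\qquad
\Om_2=\{x\in\Om:\dist(x,\Gamma)<s\}.
\]
By Lemma~\ref{lem:cuts},
\[
|\Om_2|\leq8s\sqrt{n|\Om|/\pi}+n\pi s^2=\left(2y+\frac{\pi^2y^2}{16}\right)|\Om|.
\]

Let $\theta=\frac\pi2\min\{1,\dist(\cdot,\Gamma)/s\}$. For $u\in C_c^\infty(\Om\setminus\cP)$, the Lipschitz functions $u\sin\theta$ and $u\cos\theta$ belong to the form domains on $\Om_1$ and $\Om_2$, respectively. Their squared norms add up to $\|u\|^2$, and the IMS localisation formula gives
\[
\fh[u\sin\theta]+\fh[u\cos\theta]
=\fh[u]+\int_\Om|\nabla\theta|^2|u|^2\,\dr x
\leq\fh[u]+y\lambda_k\|u\|^2.
\]
By the min--max principle, the operators on $\Om_1$ and $\Om_2$ together have at least $k$ eigenvalues not exceeding $(1+y)\lambda_k$. We count these using \eqref{eq:polya} on $\Om_1$ and \eqref{eq:twothirds} on $\Om_2$, and obtain
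\[
k\leq\frac{(1+y)\lambda_k}{4\pi}\left(|\Om|+\frac32|\Om_2|\right)
\leq\Phi(1+y)(1+3y+y^2)
\leq\Phi\left(1+\frac43y\right)^3.
\]
Thus $k^{1/3}\leq\Phi^{1/3}+\frac43n^{1/3}$, which is the assertion.
\end{proof}

\subsection*{AI usage statement}

This paper was written by an AI system.

\end{document}
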